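\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathsf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title{Approximate Capacity of the Gaussian Interference Channel with Any Number of Out-of-Band Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a two-user Gaussian interference channel in which $L$ relays listen in-band and reach the two receivers over separate digital links. For one relay, Zhou and Yu approximated the capacity region when the relay hears each transmitter not much better than the unintended receiver does, and left the remaining regime open. We treat every number of relays and all link strengths. A linear program over signal levels is shown to bound the capacity region from outside, up to a constant, for all channel gains. The same program is achievable to within $O(L^2\log L+\log(1/\delta))$ bits outside a set of gains of measure $\delta$. The gap depends on neither the signal-to-noise ratios nor the link capacities. The result extends to any number of users, provided that each antenna hears two of them. The transmitters use multilevel constellations without rate splitting, and each relay erases chosen binary digits of its observation before hashing it. We also show that the exceptional set cannot be removed. With two relays, an orthogonal channel matrix has fewer degrees of freedom than almost all of its neighbors, and the gap must grow linearly in $\log(1/\delta)$.
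\end{abstract}

\section{Introduction}

A terminal near the boundary of two cells hears both base-stations. So does a relay placed on that boundary, and the relay can help the terminal by describing what it hears over a side channel. The description carries information on the wanted signal and on the interference together, and both use up the capacity of the side channel.

How the relay should spend its bits depends on how well it hears. If it resolves the interferer no better than the terminal does, then it sees only the part of the interference that the terminal can be made to decode, and it may simply quantize. A better placed relay also sees interference that the terminal has no reason to learn. It should then keep that interference out of its description, although it may be unable to decode either message. With several relays there is a further tradeoff: interference that leaks through one relay need be learned only once, after which it does no harm at the others.

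The goal of this paper is to resolve this tradeoff, and so to approximate the capacity region, for any number of relays of any strength.

\subsection{Related Work}

Without relays, the Han--Kobayashi scheme \cite{HK} is within one bit of the capacity region of the two-user Gaussian interference channel \cite{ETW}. With many relays but a single flow, quantize-map-and-forward \cite{ADT} and noisy network coding \cite{NNC} come within a constant of the cut-set bound. When two flows and relays are present together, constant-gap results have needed special structure. They are known for conferencing receivers \cite{WT}, for a symmetric channel whose relay both receives and transmits out-of-band \cite{TY}, and for a relay that hears only one source \cite{BPY}. The sum generalized degrees of freedom (GDoF) of the symmetric channel with one in-band relay is found in \cite{GCS}.

The closest work concerns one relay with in-band reception and digital outgoing links. Razaghi et al.\ \cite{Razaghi} obtain a constant gap for a shared link of small rate. Zhou and Yu \cite{ZY} allow links of any rate, either separate or degraded, and prove that generalized hash-and-forward has a gap depending only on the largest ratio of a transmitter-to-relay gain to the corresponding cross gain. That gap is unbounded as the ratio grows. They leave the strong-relay regime open and suggest that lattice strategies may be useful there.

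Several tools used below come from earlier work. The view of a signal as a stack of binary levels is that of \cite{ADT,BT}. Hashing at the relays with joint decoding is from \cite{Kim,SSSK,NNC}. Modulo operations at relays are used against an unstructured interferer in \cite{SPS} and against correlated noise in \cite{GDY}. Discrete inputs with interference treated as noise are approximately optimal for the channel without relays \cite{DTD,QHY}. Constant gaps outside a small set of gains appear in \cite{NM,OEN}, and we follow these papers in bounding the set by counting near-collisions. That rational gains can cost degrees of freedom, for reasons of additive combinatorics, was found for three or more users in \cite{EO}; see also \cite{SB}. Our example of this kind rests on an inequality of Katz and Tao \cite{KT}.

\subsection{Main Contributions}

\subsubsection{An Outer Bound on Signal Levels}
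To any code we attach the entropy of each binary digit of each input, and the part of that entropy which remains unknown to an unintended receiver after it has decoded. Whatever remains unknown must have been excluded by \emph{every} relay serving that receiver, and this limits what each relay can forward. The resulting constraints form a linear program. They hold for all gains and all relay operations.

\subsubsection{Digit-Erasing Relays}
The bound prescribes a scheme. Each transmitter uses a few windows of binary digits. Each receiver selects some of the interferer's digits to be blocked. Its relays erase the corresponding digits of their observations and hash the rest. No relay decodes, and no message is split.

\subsubsection{Constant Gap for All Link Strengths}
The main result, Theorem~\ref{th:gap}, is that this scheme attains the whole linear program to within a constant, outside a set of gains of arbitrarily small measure. It covers the strong-relay regime of the separate-link channel of \cite{ZY}, any number of relays, and networks of many cells in which each antenna hears two transmitters. To our knowledge, it is the first such result for relays of arbitrary strength that hear both users.

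\subsubsection{Necessity of the Exceptional Set}
With only two users and two relays, capacity depends on the arithmetic of the gains. We give a perfectly conditioned channel that loses a fixed fraction of the rate available to almost all nearby channels. It follows that the dependence of our gap on the measure of the exceptional set is optimal up to a constant factor.

\subsection{Organization of This Paper}

Section II defines the network and the linear program, and presents the outer bound, the achievable region, the constant-gap theorem and the GDoF region. Section III solves the program for relays of equal strength and proves the loss at rational gains. Section IV concludes. The longer proofs are in the appendices.

\section{Gaussian Relay-Interference Network: General Case}

\subsection{Channel Model and Definitions}

There are $K\ge2$ transmitter--receiver pairs with independent uniform messages. Transmitter $k$ sends a real codeword $X_k^n$ of energy at most $n$. The signals are picked up by antennas, each located at a relay or at a receiver. Each antenna hears two transmitters in unit-variance Gaussian noise, independent across antennas and over time.

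A \emph{link} joins an antenna to the receiver of one of the two users that it hears. There are $M$ links in all. The set $\cM_d$ of links into receiver $d$ is nonempty, and its links come from different antennas. For $m\in\cM_d$ the antenna observes
\begin{equation}
Y_m=a_mX_d+b_mX_{j_m}+Z_m,\qquad j_m\ne d .
\end{equation}
The link delivers $V_m$, an arbitrary function of $Y_m^n$ with at most $2^{n\C_m}$ values. A receiver's own antenna is a link with $\C_m=\infty$ and $V_m=Y_m^n$. Two links leaving the same relay may use different functions. The capacity region $\cC$ is the closure of the rates achievable with vanishing average error probability.

For $K=2$, the requirement that an antenna hear two transmitters is no restriction. The interference channel with $L$ relays has $M=2L+2$, and $L=1$ is the channel with separate links in \cite{ZY}.

The gains are nonzero real numbers, written as
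\begin{equation}
a_m=\theta_m2^{\alpha_m},\qquad b_m=\eta_m2^{\beta_m},\qquad 1\le|\theta_m|,|\eta_m|<2 .
\end{equation}
The \emph{exponents} $\alpha_m,\beta_m$ are integers of either sign, and $\theta_m,\eta_m$ are the \emph{mantissas}. To measure sets of gains, we fix the exponents and signs, and draw the magnitudes of the two mantissas at each antenna independently and uniformly from $[1,2)$. The proof uses only the following consequence.
\begin{quote}
(G) For each $d$, the ratios $\rho_m=\theta_m/\eta_m$, $m\in\cM_d$, are independent, have densities at most $2$, and satisfy $1/2<|\rho_m|<2$.
\end{quote}
We also write $\gamma_m=a_m/b_m$ and $\C(S)=\sum_{m\in S}\C_m$. Logarithms are to base $2$. For a region $\mathcal A$, let $\mathcal A\ominus\Gamma$ be the set of vectors $((R_k-\Gamma)^+)_k$ with $R\in\mathcal A$.

Fix a positive integer $D$ that is at least as large as every exponent. The binary digit of weight $2^{-i}$ is said to have \emph{depth} $i$. A \emph{profile} consists of numbers $x_k(i)\in[0,1]$ and $u_{dj}(i),t_{dj}(i)\ge0$, for $1\le i\le D$ and $d\ne j$, with
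\begin{equation}
u_{dj}(i)+t_{dj}(i)=x_j(i).
\end{equation}
Here $x_j(i)$ is the information that user $j$ places at depth $i$. Of this, $u_{dj}(i)$ is \emph{blocked} from reaching receiver $d$, and $t_{dj}(i)$ is \emph{resolved} by it. For any such sequence $f$ and any integer $p$, put $\bar f(p)=\sum_{i>p}f(i)$, where $f$ vanishes outside $\{1,\dots,D\}$.

For $m\in\cM_d$, $S\subseteq\cM_d$ and $\ell\in\{0,\dots,D\}$, define
\begin{align}
k_m(\ell)&=\beta_m-(\alpha_m-\ell)^+,\\
r_m(\ell)&=(\alpha_m-\ell)^+-\big[\bar u_{dj_m}(k_m(\ell))-\bar u_{dj_m}(\beta_m)\big],\\
\kappa_j(S,\ell)&=\max\big(\{0\}\cup\{k_m(\ell):m\in S,\ j_m=j\}\big).
\end{align}
At antenna $m$, the part of $X_d$ deeper than $\ell$ covers $(\alpha_m-\ell)^+$ digits above the noise. The interferer occupies the same digits with its depths $k_m(\ell)+1,\dots,\beta_m$. Thus $r_m(\ell)\ge0$ is the number of these digits left after blocking.

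A profile is \emph{feasible} if, for all $d$, $S\subseteq\cM_d$ and $\ell$,
\begin{equation}\label{eq:cut}
\Phi_{d,S}(\ell):=\bar x_d(\ell)+\sum_{j\ne d}\bar t_{dj}\big(\kappa_j(S,\ell)\big)-\sum_{m\in S}r_m(\ell)\ \le\ \C(\cM_d\setminus S).
\end{equation}
Decreasing entries of $x$, $u$ and $t$ can only decrease $\Phi_{d,S}$, so it preserves feasibility. Finally, let
\begin{equation}
\cR=\big\{R:\ 0\le R_k\le\bar x_k(0)\text{ for all $k$, for some feasible profile}\big\}.
\end{equation}
This is the projection of a linear program whose data are the exponents and the link capacities.

\subsection{Outer Bound and Achievable Rate Region}

\begin{theo}[Outer Bound]\label{th:outer}
For all gains and link capacities, $\cC\ominus5M(K+1)\subseteq\cR$.
\end{theo}
\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

A \emph{digit plan} is a profile whose entries are $0$ or $1$. Equivalently, it consists of sets $\cX_j\subseteq\{1,\dots,D\}$ and partitions $\cX_j=\cU_{dj}\cup\cT_{dj}$. It has \emph{width} $w$ if each of these sets is a union of at most $w$ intervals. For a set $I$ of depths, let
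\[
\cD(I)=\Big\{\sum_{i\in I}e_i2^{-i}:\ e_i\in\{-1,0,1\}\Big\}.
\]
For $m\in\cM_d$, put $\cU_m=\{i\in\cU_{dj_m}:i\le\beta_m\}$. Consider a tuple $\Delta=(\Delta_1,\dots,\Delta_K)$ with $\Delta_d\in\cD(\cX_d)$ and $\Delta_j\in\cD(\cT_{dj})$ for $j\ne d$. It is a \emph{collision} for $S\subseteq\cM_d$ if every $m\in S$ has some $z_m\in\cD(\cU_m)$ with
\begin{equation}\label{eq:coll}
|\gamma_m\Delta_d+\Delta_{j_m}-z_m|<2^{-\beta_m}.
\end{equation}
Let $N_{d,S}$ be the number of collisions, including $\Delta=0$.

\begin{theo}[Achievable Rate Region]\label{th:inner}
Fix any gains and any digit plan of width $w$. A rate vector is achievable if, for each $d$, either $R_d=0$ or
\begin{equation}\label{eq:inner}
R_d<|\cX_d|-\max_{S\subseteq\cM_d}\big[\log N_{d,S}-\C(\cM_d\setminus S)\big]-2M(2w+6).
\end{equation}
\end{theo}

\begin{IEEEproof}
\emph{Encoding}: The symbols of codebook $k$ are drawn independently as $X_k=\sum_{i\in\cX_k}B_{k,i}2^{-i}$, with independent fair bits $B_{k,i}$. Since $0\le X_k<1$, the power constraint holds.

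\emph{Relaying}: Fix a receiver $d$. For $m\in\cM_d$, let $F_m$ be the map on integers that sets to zero the binary digits of weights $2^{\beta_m-i}$, $i\in\cU_m$. Link $m$ computes
\[
\hat Y_m=F_m(\lfloor Y_m/\eta_m\rfloor)
\]
symbol by symbol. It sends a uniformly random hash of $\hat Y_m^n$ with $\lfloor2^{n\C_m}\rfloor$ values. If $\C_m=\infty$, the receiver computes $\hat Y_m^n$ itself.

\emph{Decoding}: Write $\hat Y_S=(\hat Y_m)_{m\in S}$ and $\hat Y=\hat Y_{\cM_d}$. The receiver looks for a unique message whose codeword is jointly weakly typical with some sequence $\hat y^n$ consistent with what it has received. On average over all codebooks, the interfering codewords are i.i.d., so the true pair is typical with probability tending to one.

Consider a wrong message, together with a sequence that agrees with the true one on exactly the links in $S$. Up to an arbitrarily small term, the expected number of such pairs that pass the test has exponent at most
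\[
R_d-I(X_d;\hat Y_S)+H(\hat Y_{\cM_d\setminus S}|X_d,\hat Y_S)-\C(\cM_d\setminus S).
\]
The average error probability at receiver $d$ therefore vanishes if
\begin{equation}\label{eq:hash}
R_d<H(\hat Y_S)+\C(\cM_d\setminus S)-H(\hat Y|X_d)\qquad\text{for all }S.
\end{equation}
If this holds at every receiver with positive rate, some choice of codebooks and hashes is good for all of them.

\emph{Evaluation}: Write $X_j=U_j+T_j$ according to the digits in $\cU_{dj}$ and $\cT_{dj}$, and put
\[
G_m=\lfloor2^{\beta_m}(\gamma_mX_d+T_{j_m})\rfloor,\qquad \hat Y_m^\circ=F_m(G_m).
\]
Then $\lfloor Y_m/\eta_m\rfloor=G_m+A_m+E_m$, where $A_m=\lfloor2^{\beta_m}U_{j_m}\rfloor$ has nonzero digits only in erased positions, and $|E_m|\le|Z_m|+2$. By \eqref{eq:ent} and Lemma~\ref{lem:carry} in Appendix~\ref{app:ineq}, both $H(\hat Y_m|\hat Y_m^\circ)$ and $H(\hat Y_m^\circ|\hat Y_m)$ are at most $2w+6$.

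The tuple $(X_d,(T_j)_{j\ne d})$ is uniform and determines $\hat Y^\circ$. If two values of it give the same $\hat Y_S^\circ$, then for $m\in S$ their values of $G_m$ differ by an element of $2^{\beta_m}\cD(\cU_m)$, so their difference is a collision. Hence
\begin{align*}
H(\hat Y_S)&\ge|\cX_d|+\sum_{j\ne d}|\cT_{dj}|-\log N_{d,S}-M(2w+6),\\
H(\hat Y|X_d)&\le\sum_{j\ne d}|\cT_{dj}|+M(2w+6).
\end{align*}
Substituting in \eqref{eq:hash} gives \eqref{eq:inner}.
\end{IEEEproof}

\subsection{Constant Gap for Arbitrary Link Strengths}

\begin{theo}[Constant Gap]\label{th:gap}
Fix any exponents, signs and link capacities, and any $\delta\in(0,1)$. Outside a set of mantissas of measure at most $\delta$,
\begin{equation}\label{eq:gap}
\cR\ominus\Gamma\subseteq\cC,\qquad\Gamma=25K^2M^2\log M+2\log(1/\delta).
\end{equation}
\end{theo}

One exceptional set serves for the entire region. The proof needs two lemmas, both proved in Appendix~\ref{app:gap}. Call a digit plan \emph{guarded} if, for all $d\ne j$, every depth in $\cU_{dj}$ differs by at least $3$ from every depth in $\cT_{dj}$. The first lemma says that a bounded number of simple plans suffices.

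\begin{lemma}\label{lem:plans}
Let $w=(K+1)(M+1)$. There is a family of at most $(2M+1)^{4K^2M^2}$ feasible guarded digit plans of width $w$, depending only on the exponents and link capacities, with the following property. Every point of $\cR\ominus3w$ is dominated by a convex combination of their vectors $(|\cX_k|)_k$.
\end{lemma}

For an integer $g$, call the gains \emph{$g$-separated} if $|\gamma_m/\gamma_{m'}-1|\ge2^{5-g}$ whenever $m<m'$ have the same receiver and the same interferer. The second lemma says that feasibility controls the number of collisions, with no loss that grows with $D$.

\begin{lemma}\label{lem:count}
For a feasible guarded digit plan of width $w\ge M$, any integer $g\ge11$, and all $d$ and $S$,
\[
\mathbb E\big[N_{d,S}\,\mathbf 1\{g\text{-separated}\}\big]\le14\,gMw\cdot2^{2M(w+8)+\C(\cM_d\setminus S)}.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:gap}]
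Take $g=\lceil\log(M^2/\delta)\rceil+9$. Given $\rho_{m'}$, the values of $\rho_m$ that violate separation form an interval with some center $c$ and radius $2^{5-g}|c|$. It meets $(-2,2)$ only if $|c|<4$, so by (G) it has probability at most $2^{9-g}$. There are at most $M^2/2$ pairs, so the gains are $g$-separated except with probability $\delta/2$.

There are at most $J=2^M(2M+1)^{4K^2M^2}$ choices of a plan from Lemma~\ref{lem:plans} and a pair $(d,S)$. By Lemma~\ref{lem:count} and Markov's inequality, outside a further set of measure $\delta/2$ all of them satisfy
\[
\log N_{d,S}-\C(\cM_d\setminus S)\le2M(w+8)+\log(14gMw)+\log(2J/\delta).
\]
Apply Theorem~\ref{th:inner} to each plan and time-share. The total loss per user is at most
\[
3w+6Mw+28M+\log(14gMw)+\log(2J/\delta).
\]
Put $Q=K^2M^2$. Since $M\ge K\ge2$, we have $w\le\frac94KM$, and therefore
\begin{gather*}
3w+6Mw+28M\le12Q,\qquad\log(14gMw)\le Q+\log(1/\delta),\\
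\log(2J)\le10Q\log M .
\end{gather*}
The loss is thus at most $\Gamma$.
\end{IEEEproof}

\begin{corollary}
For the two-user Gaussian interference channel with $L\ge1$ out-of-band relays, arbitrary link strengths and arbitrary link capacities, $\cR$ is within $O(L^2\log(2L)+\log(1/\delta))$ bits per user of the capacity region, outside a set of mantissas of measure $\delta$.
\end{corollary}

In this scheme the transmitters need only the exponents and link capacities, and each relay needs in addition only one of its own gains per link.

\subsection{Generalized Degrees of Freedom}

Fix the mantissas. For $s=1,2,\dots$, let $\cC_s$ be the capacity region when all exponents and link capacities are multiplied by $s$.

\begin{corollary}\label{cor:gdof}
For almost all mantissas, $\cC_s$ is within $O(\log s)$ bits of $s\cR$. In particular, the GDoF region $\lim_s\cC_s/s$ exists and equals $\cR$.
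\end{corollary}

\begin{IEEEproof}
The scaled program, with depth $sD$, has region $s\cR$. Indeed, averaging a feasible profile over groups of $s$ consecutive depths gives a feasible profile of the original program. Conversely, repeat each entry of a feasible profile $s$ times. Every term of \eqref{eq:cut} is then affine in $\ell$ between consecutive multiples of $s$, where \eqref{eq:cut} holds by assumption. Now use Theorem~\ref{th:outer}, Theorem~\ref{th:gap} with $\delta=1/(2s^2)$, and the Borel--Cantelli lemma.
\end{IEEEproof}

\subsection{Comments on a Broadcasting Relay}

Zhou and Yu also consider a relay whose message to one receiver must be a degraded version of its message to the other. Theorem~\ref{th:outer} applies to that model, since such a relay is a special case of ours. Theorem~\ref{th:gap} does not, because a strong relay erases different digits for the two receivers. We make no achievability claim for degraded links. Nor do we replace the theorem of \cite{ZY} in the weak-relay regime, where it has a much smaller gap and no exceptional set.

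\section{Gaussian Relay-Interference Channel With Relays of Equal Strength}

We now examine the simplest case in which the relays are strong. There are two users, and $s$ is a positive integer. Receiver $1$ is served by $L$ relays, each with exponents $\alpha_m=\beta_m=s$ and a link of capacity $\C\le s$. Receiver $2$ has only its own antenna, with exponents $\alpha=s$ and $\beta=0$.

\subsection{Capacity Region to Within a Constant Gap}

\begin{corollary}\label{cor:equal}
With $D=s$, the region $\cR$ of this channel consists of the nonnegative pairs with
\begin{equation}\label{eq:equal}
R_1\le\min\{s,L\C\},\qquad R_2\le s,\qquad R_1+R_2\le s+(L-1)\C .
\end{equation}
\end{corollary}

\begin{IEEEproof}
Necessity follows from $x_k(i)\le1$ and from \eqref{eq:cut} with $d=1$, $\ell=0$ and $|S|\le1$. For sufficiency, let $\tau=(R_2+\C-s)^+$, and take the constant profile $x_k=R_k/s$, $t_{12}=\tau/s$, $t_{21}=0$. At receiver $1$ we have $r_m(\ell)\ge(1-\ell/s)\C$, and \eqref{eq:cut} follows from $R_1+\tau\le L\C$. At receiver $2$, \eqref{eq:cut} reduces to $R_2\le s$.
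\end{IEEEproof}

Each relay can block $s-\C$ digits of interference and still fill its link. The remaining $\tau$ digits are paid for once, however many relays there are. For $L=2$ and $\C=s/2$, the pair $(s,s/2)$ lies in $\cR$. Both users then have their rates although receiver $1$ gets only $s$ bits in total, so it learns essentially nothing about the interference. A receiver that decoded both messages would be limited to $R_1+R_2\le s$.

\subsection{Rational Gains vs.\ Generic Gains}

Keep $L=2$ and $\C=s/2$, and choose the signs so that the two relays and receiver $2$ observe
\begin{align*}
Y_1&=2^s(\theta_1X_1+\eta_1X_2)+Z_1,\\
Y_2&=2^s(\theta_2X_1-\eta_2X_2)+Z_2,\\
Y_3&=2^s\theta_3X_2+\eta_3X_1+Z_3,
\end{align*}
with all $\theta_m,\eta_m\in[1,2)$.

\begin{theo}[Loss at Rational Gains]\label{th:rational}
There is an absolute constant $c$ such that, if
\begin{equation}\label{eq:near}
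\Big|\frac{\theta_2\eta_1}{\theta_1\eta_2}-1\Big|\le2^{-s},
\end{equation}
then every achievable pair satisfies $6R_1+2R_2\le\frac{13}{2}s+c$.
\end{theo}
\begin{IEEEproof}
See Appendix~\ref{app:rational}.
\end{IEEEproof}

The point $(s,s/2)\in\cR$ has $6R_1+2R_2=7s$. Under \eqref{eq:near}, the gap is therefore at least $s/16-c/8$. The ratios $\theta_m/\eta_m$ have densities bounded below near $1$, so \eqref{eq:near} has probability at least a constant times $2^{-s}$. Consequently Theorem~\ref{th:gap} cannot hold with a gap smaller than $\frac1{16}\log(1/\delta)-O(1)$, even for $K=2$ and $M=3$.

The loss is not caused by ill conditioning. When all mantissas equal $1$, the two relays see orthogonal combinations of the inputs. Yet by Corollary~\ref{cor:gdof}, almost every nearby channel has a strictly larger GDoF region. Thus no formula that varies by a bounded amount over a fixed neighborhood of these mantissas can approximate capacity for all gains. This includes the usual log-determinant bounds.

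\section{Conclusion}

One linear program over signal levels gives the capacity region of the Gaussian interference channel with any number of out-of-band relays, to within a constant, for all link strengths and most gains. The choice to be made is which digits of the interference each receiver should be shielded from. Once it is made, erasing and hashing at the relays is approximately optimal. With two or more relays, some gains must be excluded, and the price of excluding fewer is logarithmic. We have not optimized the dependence of the gap on the size of the network. Strong relays with broadcast links, and antennas that hear three or more users, are outside the scope of these results.

\appendices

\section{Proof of Theorem~\ref{th:outer}}\label{app:outer}

Take a code of length $n$ for which Fano's inequality bounds the entropy of each message, given what its receiver gets, by $n/2$. Every achievable rate vector has such codes. We omit the superscript $n$. Let $X$ denote all the inputs, $V^{(d)}=(V_m)_{m\in\cM_d}$, and $Q_k^i=\lfloor2^iX_k\rfloor$ componentwise. Then $Q_k^i$ determines $Q_k^{i-1}$ and adds at most $n$ bits to it. So
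\[
x_k(i)=\tfrac1nH(Q_k^i|Q_k^{i-1}),\qquad u_{dj}(i)=\tfrac1nH(Q_j^i|Q_j^{i-1},V^{(d)},X_d)
\]
define a profile, with $t_{dj}=x_j-u_{dj}$.

(i) \emph{Rates.} By \eqref{eq:ent}, $H(Q_d^0)\le3.1n$. Given $Q_d^D$ and the other inputs, each symbol of $a_mX_d$ lies in a known interval of length at most $2$. Each link then carries at most $n/2$ further bits about $X_d$. Hence
\begin{equation}\label{eq:rate}
R_d\le\tfrac1nH(Q_d^D)+\tfrac M2+\tfrac12\le\bar x_d(0)+5M .
\end{equation}

(ii) \emph{Information across a cut.} Fix $d$, $S$ and $\ell$. Write $V=V^{(d)}$ and $\kappa_j=\kappa_j(S,\ell)$, and let $G=(Q_d^\ell,(Q_j^{\kappa_j})_{j\ne d})$. Independence of the inputs and Fano's inequality give
\[
I(X_d;V|G)\ge H(Q_d^D|Q_d^\ell)-\tfrac n2=n\bar x_d(\ell)-\tfrac n2 .
\]
Independence and subadditivity of entropy give
\[
I(X;V|X_d,G)\ge\sum_{j\ne d}\big[H(Q_j^D|Q_j^{\kappa_j})-H(Q_j^D|Q_j^{\kappa_j},V,X_d)\big]=n\sum_{j\ne d}\bar t_{dj}(\kappa_j).
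\]
The two left sides add up to $I(X;V|G)$. The $V_m$ are independent given $X$, so
\begin{equation}\label{eq:sum}
n\bar x_d(\ell)+n\sum_{j\ne d}\bar t_{dj}(\kappa_j)-\tfrac n2\le\sum_{m\in\cM_d}I(X;V_m|G).
\end{equation}

(iii) \emph{One link.} For $m\notin S$, the summand in \eqref{eq:sum} is at most $n\C_m$. For $m\in S$, put $j=j_m$, $k=k_m(\ell)^+$, $A=(\alpha_m-\ell)^+$ and $G'=(Q_d^\ell,Q_j^k)$. Since $k\le\kappa_j$, $G'$ is a function of $G$, which is a function of $X$. Therefore
\[
I(X;V_m|G)\le I(X;V_m|G')=I(X;Y_m|G')-I(X;Y_m|V_m,G').
\]
Given $G'$, each symbol of $a_mX_d+b_mX_j$ lies in a known interval of length at most $2^{A+2}$. So
\[
I(X;Y_m|G')\le\tfrac n2\log(1+4^{A+1})\le n(A+1.2).
\]
If $\beta_m\ge1$, the chain rule gives
\begin{align*}
I(X;Y_m|V_m,G')&\ge I(Q_j^{\beta_m};Y_m|V_m,X_d,Q_j^k)\\
&\ge H(Q_j^{\beta_m}|V,X_d,Q_j^k)-H(Q_j^{\beta_m}|Y_m,X_d)\\
&\ge n\big[\bar u_{dj}(k_m(\ell))-\bar u_{dj}(\beta_m)\big]-3.1n .
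\end{align*}
The last step uses \eqref{eq:ent}, since $\lfloor(Y_m-a_mX_d)/\eta_m\rfloor$ differs from $Q_j^{\beta_m}$ by at most $|Z_m|+1$ in each symbol. If $\beta_m\le0$, the bracket is zero and the same bound is trivial. Thus $I(X;V_m|G)\le n(r_m(\ell)+4.3)$, and \eqref{eq:sum} yields
\begin{equation}\label{eq:slack}
\Phi_{d,S}(\ell)\le\C(\cM_d\setminus S)+5M .
\end{equation}

(iv) \emph{Removing the slack.} For a sequence $f$, let $f^\circ\le f$ be obtained by deleting its deepest $5M$ units of mass, so that $\overline{f^\circ}(p)=(\bar f(p)-5M)^+$. Define, entry by entry,
\[
x_j'=\min\Big\{x_j^\circ,\ \min_{d\ne j}(u_{dj}+t_{dj}^\circ)\Big\},\qquad u'_{dj}=\min\{u_{dj},x'_j\},\qquad t'_{dj}=x'_j-u'_{dj}.
\]
Then $x'\le x^\circ$, $t'\le t^\circ$ and $u'\le u$. In \eqref{eq:cut}, the sum of the $\bar x$ and $\bar t$ terms either falls by at least $5M$ or becomes zero. No $r_m$ decreases, and all are nonnegative. By \eqref{eq:slack}, the new profile is feasible. Each $x_j$ has lost at most $5MK$ in total. Together with \eqref{eq:rate} and the closedness of $\cR$, this proves the theorem.

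\section{Useful Inequalities}\label{app:ineq}

We use the standard maximum-entropy bound: an integer-valued random vector $E$ of length $n$ with $\mathbb E\|E\|^2\le n\sigma^2$ satisfies
\begin{equation}\label{eq:ent}
H(E)\le\tfrac n2\log\big(2\pi e(\sigma^2+\tfrac1{12})\big).
\end{equation}
The right side is below $3.1n$ for $\sigma=2$ and below $4n$ for $\sigma=3$.

The digit of weight $2^h$ of an integer $y$, of either sign, is $\lfloor y/2^h\rfloor\bmod2$.

\begin{lemma}[Carries]\label{lem:carry}
Let $I$ be a finite union of at most $w$ intervals of nonnegative integers, and let $F$ set to zero the digits of weights $2^h$, $h\in I$. Let $G,A,E$ be integer-valued random variables, where $A\ge0$ has nonzero digits only in these positions. Then each of $F(G)$ and $F(G+A+E)$ has conditional entropy at most $H(E)+2(w+1)$ given the other.
\end{lemma}

\begin{IEEEproof}
The retained positions form at most $w+1$ runs. Knowing $F(y)$ is the same as knowing $\lfloor y/2^h\rfloor\bmod2^p$ for each run, where $h$ is its start and $p$ its length. For the last, infinite run there is no reduction. For each run,
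\[
\lfloor(G+A+E)/2^h\rfloor=\lfloor G/2^h\rfloor+\lfloor A/2^h\rfloor+\lfloor E/2^h\rfloor+c,\qquad c\in\{0,1,2\},
\]
and $\lfloor A/2^h\rfloor$ vanishes after the reduction. Given $E$ and the carries $c$, each of the two variables therefore determines the other.
\end{IEEEproof}

For $z\ne0$, let $\lev(z)$ be the integer $p$ with $2^{-p-1}\le|z|<2^{-p}$.

\begin{lemma}[Digit Sets]\label{lem:digits}
Let $I,I'\subseteq\{1,\dots,D\}$.
\begin{enumerate}
\item[(a)] If $I$ is a union of at most $w$ intervals and $p$ is an integer, then at most $3\cdot2^{w+|\{i\in I:i>p\}|}$ elements of $\cD(I)$ have magnitude below $2^{-p}$.
\item[(b)] If $0\ne z\in\cD(I)$, then $I$ contains $\lev(z)$ or $\lev(z)+1$.
\item[(c)] If $I$ and $I'$ are at distance at least $3$, $z\in\cD(I)$ and $z'\in\cD(I')$, then $|z-z'|\ge\frac12\max\{|z|,|z'|\}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) The digits deeper than $p$ contribute less than $2^{-p}$ in magnitude, and an interval of $q$ of them contributes one of fewer than $2^{q+1}$ values. The other digits contribute a multiple of $2^{-p}$, which must be $0$ or $\pm2^{-p}$.

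(b) If $p,p+1\notin I$, then $z$ is within less than $2^{-p-1}$ of a multiple of $2^{-p+1}$. Hence $\lev(z)\ne p$.

(c) If both numbers are nonzero, their levels differ by at least $2$ by (b). So the smaller is less than half the larger in magnitude.
\end{IEEEproof}

The next lemma is the sums-differences inequality of Katz and Tao \cite{KT}, written for entropy; see \cite{GR} for this form of the problem. We reproduce their argument because we need a linear inequality, which can be conditioned.

\begin{lemma}[Katz--Tao]\label{lem:KT}
Any finitely supported pair $(A,B)$ in an abelian group satisfies
\[
5H(A,B)+H(A-B)\le4H(A)+4H(B)+3H(A+B).
\]
\end{lemma}

\begin{IEEEproof}
Let $v=(a,b,b')$, where $(a,b)$ and $(a,b')$ both have the law of $(A,B)$, and $b,b'$ are independent given $a$. Then $H(v)=2H(A,B)-H(A)$. Form a Markov chain $v_0,v_1,v_2,v_3$ of copies of $v$ by resampling conditionally on $(a+b,a+b')$, then on $(b,b')$, then on $(a+b,b')$. This gives
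\[
H(v_0,\dots,v_3)\ge4H(v)-3H(A+B)-3H(B).
\]
The shared values imply $a_3-b_3'=a_2-b_3+b_0-b_0'$. So $(v_0,a_2,b_3)$ determines $a_3-b_3'$, after which $(a_3,b_3')$ has entropy at most $H(A,B)-H(A-B)$. These data determine $v_3$, then $v_2$, then $v_1$. Hence
\[
H(v_0,\dots,v_3)\le H(v)+H(A)+H(B)+H(A,B)-H(A-B).
\]
Combining the two bounds proves the lemma.
\end{IEEEproof}

\section{Proofs of Lemmas~\ref{lem:plans} and~\ref{lem:count}}\label{app:gap}

\subsection{Proof of Lemma~\ref{lem:plans}}

(i) \emph{Moving mass to the top.} The \emph{breakpoints} of user $j$ are $0$, $D$, and the values $\beta_m\in(0,D)$ with $j_m=j$. They divide $\{1,\dots,D\}$ into at most $M+1$ blocks. Substituting $t=x-u$, we have
\begin{align}
\Phi_{d,S}(\ell)={}&\bar x_d(\ell)+\sum_{j\ne d}\big[\bar x_j(\kappa_j)-\bar u_{dj}(\kappa_j)\big]\nonumber\\
&+\sum_{m\in S}\big[\bar u_{dj_m}(k_m(\ell))-\bar u_{dj_m}(\beta_m)-(\alpha_m-\ell)^+\big].\label{eq:convex}
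\end{align}
Recall that $\bar u(p)=\bar u(0)$ for $p\le0$. If $S$ contains a link with interferer $j$, then $-\bar u_{dj}(\kappa_j)$ cancels one of the terms $\bar u_{dj}(k_m(\ell))$. Otherwise $\kappa_j=0$. After these cancellations, every sum $\bar x$ or $\bar u$ with a negative sign is taken at a breakpoint.

Given a feasible profile, keep the total mass of each $x_j$ and each $u_{dj}$ in each block. Rearrange it within the block in the form $1,\dots,1,f,0,\dots,0$ with $0\le f<1$, starting from the smallest depth. This preserves $u_{dj}\le x_j$ and the rates. It leaves the sums at breakpoints unchanged and does not increase any other sum. By \eqref{eq:convex}, the rearranged profile is feasible.

(ii) \emph{Counting vertices.} A rearranged profile is specified by its block masses. There are at most $M+K$ blocks over all users, and so $q\le K(M+K)\le2KM$ masses. If $p$ lies in the block that begins after the breakpoint $b$, then $\bar x_j(p)$ equals the mass of the deeper blocks plus $(\xi-(p-b))^+$, where $\xi$ is the mass of that block. The same holds for $\bar u_{dj}$. At a breakpoint these sums are linear in the masses.

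It follows that \eqref{eq:convex} is a maximum of affine functions of the masses, with integer coefficients in $[-M,M]$. The constraints that each $u$-mass lie between $0$ and the corresponding $x$-mass, and that the latter not exceed the block length, have the same form. The feasible mass vectors thus form a polytope $P$ defined by at most $(2M+1)^q$ inequalities, one for each coefficient vector. So $P$ has at most $(2M+1)^{q^2}$ vertices. By (i), every point of $\cR$ is dominated by a convex combination of their rate vectors.

(iii) \emph{Rounding.} Take the profile of a vertex. For each user $j$ and each block, mark the first depth of the block. For each of the $K$ sequences $x_j$ and $u_{dj}$, also mark the first depth in the block at which it is less than $1$. User $j$ has at most $w$ marks.

Set all of its sequences to zero at depths within distance $1$ of a mark. This preserves feasibility and costs at most $3w$ in rate. The remaining depths form at most $w$ runs, separated by at least three deleted depths. On each run every sequence is constant and equal to $0$ or $1$. The result is a guarded digit plan of width $w$.

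\subsection{Proof of Lemma~\ref{lem:count}}

Fix $d$ and $S$, and assume that $\C^*:=\C(\cM_d\setminus S)$ is finite. We drop $d$ from the subscripts of $\cU$, $\cT$, $u$ and $t$, and write $\Phi=\Phi_{d,S}$. The \emph{level} of a collision is $\ell=\lev(\Delta_d)$, or $\ell=D$ if $\Delta_d=0$. Let $N(\ell)$ be the number of collisions of level $\ell$. Unless another argument is shown, $k_m$, $r_m$ and $\kappa_j$ are evaluated at $\ell$.

(i) \emph{One level.} At level $\ell$ we have $|\gamma_m\Delta_d|<2^{1-k_m}$, and also $2^{-\beta_m}\le2^{-k_m}$. So \eqref{eq:coll} gives $|\Delta_{j_m}-z_m|<3\cdot2^{-k_m}$. Since the plan is guarded, Lemma~\ref{lem:digits}(c) shows that $|\Delta_{j_m}|$ and $|z_m|$ are both less than $2^{3-k_m}$. As $|\Delta_j|<1$ always, we obtain
\begin{equation}\label{eq:small}
|z_m|<2^{3-k_m}\quad(m\in S),\qquad|\Delta_j|<2^{3-\kappa_j}\quad(j\ne d).
\end{equation}
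By Lemma~\ref{lem:digits}(a), the numbers of candidates for $\Delta_d$, $\Delta_j$ and $z_m$ are at most
\[
2^{w+2+\bar x_d(\ell)},\qquad2^{w+5+\bar t_j(\kappa_j)},\qquad2^{w+5+\bar u_{j_m}(k_m)-\bar u_{j_m}(\beta_m)},
\]
respectively. These sets of candidates do not depend on the mantissas.

Fix $\Delta$ and a link $m\in S$ with $\alpha_m>\ell$. For each $z_m$, condition \eqref{eq:coll} confines $\rho_m$ to an interval of length $2^{1-\alpha_m}/|\Delta_d|\le2^{2-(\alpha_m-\ell)}$. By (G), the probability that it holds for some $z_m$ is at most $2^{w+8-r_m}$. If $\alpha_m\le\ell$, then $r_m=0$ and this bound is trivial. The links are independent and $K\le M$, so
\begin{equation}\label{eq:level}
\mathbb E\,N(\ell)\le2^{\Phi(\ell)+2M(w+8)}.
\end{equation}
Feasibility gives $\Phi(\ell)\le\C^*$. Summing \eqref{eq:level} directly would lose a factor $D+1$. To avoid this, we show that collisions occur only near a bounded number of special levels, or at levels where \eqref{eq:cut} has much slack.

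(ii) \emph{Special levels.} For $j\ne d$, label each integer $i$ as blocked if $i\in\cU_j$, resolved if $i\in\cT_j$, and empty otherwise. Let $E_j$ consist of the integers $e$ such that $e$ and $e+1$ have different labels, together with all $\beta_m$ for $m\in S$ with $j_m=j$. Let $E_d$ consist of $D$ and the integers $e$ such that exactly one of $e,e+1$ lies in $\cX_d$. Put
\[
\Lambda=E_d\cup\{e+\alpha_m-\beta_m:\ m\in S,\ e\in E_{j_m}\}.
\]
Then $|\Lambda|\le2w+1+M(4w+M)\le7Mw$. Let $\sigma(\ell)$ be the distance from $\ell$ to $\Lambda$.

\emph{Claim.} If $\sigma=\sigma(\ell)\ge g$, and a collision of level $\ell$ exists for some $g$-separated gains, then $\Phi(\ell)\le\C^*-\sigma$.

Fix such gains and such a collision. It suffices to show that $\ell-\sigma\ge0$ and $\Phi(\ell-\sigma)\ge\Phi(\ell)+\sigma$. Since $D\in\Lambda$, we have $\Delta_d\ne0$. Membership in $\cX_d$ is constant on $\ell-\sigma+1,\dots,\ell+\sigma$, and by Lemma~\ref{lem:digits}(b) these depths all belong to $\cX_d$. Hence $\ell-\sigma\ge0$ and
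\begin{equation}\label{eq:gain}
\bar x_d(\ell-\sigma)=\bar x_d(\ell)+\sigma .
\end{equation}

For $m\in S$ we have $\alpha_m\in\Lambda$, so there are two cases.
\begin{itemize}
\item If $\alpha_m\le\ell-\sigma$, call $m$ \emph{inactive}. Then $k_m=\beta_m$ and $r_m=0$ at both $\ell$ and $\ell-\sigma$.
\item If $\alpha_m\ge\ell+\sigma$, call $m$ \emph{active}. Then $k_m(\ell-\sigma)=k_m-\sigma$, and $k_m$ is at distance at least $\sigma$ from $E_{j_m}$. So the depths in $W_m=\{k_m-\sigma+1,\dots,k_m+\sigma\}$ share one label. If they are blocked, $r_m(\ell-\sigma)=r_m$. Otherwise $r_m(\ell-\sigma)=r_m+\sigma$, and we call $m$ \emph{exposed}.
\end{itemize}
No term $\bar t_j(\kappa_j)$ decreases when $\ell$ is replaced by $\ell-\sigma$. In view of \eqref{eq:gain}, it remains to prove two facts. Each interferer $j$ has at most one exposed link, and if it has one, then $\bar t_j(\kappa_j)$ increases by at least $\sigma$.

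Let $m$ be exposed and $j=j_m$. If $z_m\ne0$, then $\lev(z_m)\ge k_m-3$ by \eqref{eq:small}. As $W_m$ contains no blocked depth, Lemma~\ref{lem:digits}(b) forces $\lev(z_m)\ge k_m+\sigma$. So in any case $|z_m|<2^{-k_m-\sigma}$. Also $\beta_m\ge k_m+\sigma$, and \eqref{eq:coll} gives
\[
|\gamma_m\Delta_d+\Delta_j|<2^{1-k_m-\sigma}.
\]
Since $2^{-k_m-2}<|\gamma_m\Delta_d|<2^{1-k_m}$, it follows that
\begin{equation}\label{eq:ratio}
\Delta_j=-\gamma_m\Delta_d(1+\epsilon_m),\qquad|\epsilon_m|<2^{3-\sigma}.
\end{equation}
Two exposed links $m,m'$ with the same interferer would therefore satisfy $|\gamma_m/\gamma_{m'}-1|<2^{5-\sigma}$, contrary to separation. This is the first fact.

By \eqref{eq:ratio}, $2^{-k_m-3}<|\Delta_j|<2^{2-k_m}$. Lemma~\ref{lem:digits}(b) then places a resolved depth in $W_m$, so $W_m\subseteq\cT_j$. In particular $k_m\ge\sigma$. Comparing with \eqref{eq:small} also gives $k_m\le\kappa_j\le k_m+5$.

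Consider any inactive $m'\in S$ with interferer $j$. It has $\beta_{m'}\le\kappa_j<k_m+\sigma$. Since $\beta_{m'}\in E_j$, this forces $\beta_{m'}\le k_m-\sigma$. Every active link has its value of $k$ lowered by $\sigma$. Hence $\kappa_j(S,\ell-\sigma)\le\kappa_j-\sigma$. The depths $\kappa_j-\sigma+1,\dots,\kappa_j$ lie in $W_m\subseteq\cT_j$, so $\bar t_j(\kappa_j)$ increases by at least $\sigma$. This is the second fact, and the claim is proved.

(iii) \emph{Summation.} Let $\mathcal L$ be the set of levels at which a collision exists for some $g$-separated gains. This set is not random. By feasibility and the claim,
\[
\sum_{\ell\in\mathcal L}2^{\Phi(\ell)}\le2^{\C^*}|\Lambda|\Big(2g-1+2\sum_{\sigma\ge g}2^{-\sigma}\Big)\le14\,gMw\cdot2^{\C^*}.
\]
On the event of separation, $N_{d,S}=\sum_{\ell\in\mathcal L}N(\ell)$. The lemma now follows from \eqref{eq:level}.

\section{Proof of Theorem~\ref{th:rational}}\label{app:rational}

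Take a code of length $n$ with small error probability. All implied constants are absolute. Let $X=(X_1,X_2)$, and put $A=\lfloor2^s\theta_1X_1\rfloor$ and $B=\lfloor2^s\eta_1X_2\rfloor$ componentwise. These are independent and finitely supported. By \eqref{eq:near} and the power constraint, both
\[
Y_1-(A+B)\qquad\text{and}\qquad(\eta_1/\eta_2)Y_2-(A-B)
\]
have mean square $O(1)$ per symbol. The Gaussian entropy bound and the independence of the noises then give
\begin{equation}\label{eq:resid}
I(X;Y_1|A+B,V_2)=O(n),\qquad I(X;Y_2|A-B)=O(n).
\end{equation}
As in step (i) of Appendix~\ref{app:outer},
\[
H(A)\ge nR_1-O(n),\qquad H(B)\ge nR_2-O(n).
\]

Let $\iota=I(A,B;V_2)\le ns/2$, so that $H(A,B|V_2)=H(A)+H(B)-\iota$. We need three more estimates.
\begin{itemize}
\item Receiver $1$ decodes from $(V_1,V_2)$, so $H(A|V_2)\le H(V_1)+O(n)\le ns/2+O(n)$.
\item By \eqref{eq:resid}, $I(A-B;V_2)\ge\iota-O(n)$. By \eqref{eq:ent}, $H(A-B)\le ns+O(n)$. So $H(A-B|V_2)\le ns-\iota+O(n)$.
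\item By \eqref{eq:resid} and Fano's inequality,
\[
H(A|A+B,V_2)\le I(X;Y_1|A+B,V_2)+H(A|V_1,V_2)=O(n).
\]
So $H(A+B|V_2)\ge H(A,B|V_2)-O(n)$.
\end{itemize}
Apply Lemma~\ref{lem:KT} to $(A,-B)$ conditionally on each value of $V_2$, and average:
\[
5H(A,B|V_2)+H(A+B|V_2)\le4H(A|V_2)+4H(B|V_2)+3H(A-B|V_2).
\]
Substituting the estimates yields
\[
6\big(H(A)+H(B)-\iota\big)\le2ns+4H(B)+3(ns-\iota)+O(n).
\]
Therefore $6H(A)+2H(B)\le5ns+3\iota+O(n)\le\frac{13}{2}ns+O(n)$, which proves the theorem.

\begin{thebibliography}{99}
\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 1, 1981.
\bibitem{ETW} R. H. Etkin, D. N. C. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 12, 2008.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 4, 2011.
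\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, 2011.
\bibitem{WT} I.-H. Wang and D. N. C. Tse, ``Interference mitigation through limited receiver cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, 2011.
\bibitem{TY} Y. Tian and A. Yener, ``Symmetric capacity of the Gaussian interference channel with an out-of-band relay to within 1.15 bits,'' arXiv:1010.6290.
\bibitem{BPY} G. Bassi, P. Piantanida, and S. Yang, ``Capacity bounds for a class of interference relay channels,'' arXiv:1403.3036.
\bibitem{GCS} S. Gherekhloo, A. Chaaban, and A. Sezgin, ``Cooperation for interference management: A GDoF perspective,'' arXiv:1505.05277.
\bibitem{Razaghi} P. Razaghi, S.-N. Hong, L. Zhou, W. Yu, and G. Caire, ``Two birds and one stone: Gaussian interference channel with a shared out-of-band relay of limited rate,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 7, 2013.
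\bibitem{ZY} L. Zhou and W. Yu, ``Incremental relaying for the Gaussian interference channel with a degraded broadcasting relay,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 5, 2013; arXiv:1109.5420.
\bibitem{BT} G. Bresler and D. Tse, ``The two-user Gaussian interference channel: A deterministic view,'' \emph{Eur. Trans. Telecommun.}, vol. 19, no. 4, 2008.
\bibitem{Kim} Y.-H. Kim, ``Capacity of a class of deterministic relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 3, 2008.
\bibitem{SSSK} A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, ``Communication via decentralized processing,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 7, 2008.
\bibitem{SPS} A. Sanderovich, M. Peleg, and S. Shamai, ``Scaling laws and techniques in decentralized processing of interfered Gaussian channels,'' arXiv:0801.4129.
\bibitem{GDY} Y. Guo, S. C. Draper, and W. Yu, ``Modulo quantization coding for primitive relay and diamond channels with correlated noises,'' arXiv:2606.22313.
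\bibitem{DTD} A. Dytso, D. Tuninetti, and N. Devroye, ``Interference as noise: Friend or foe?'' arXiv:1506.02597.
\bibitem{QHY} M. Qiu, Y.-C. Huang, and J. Yuan, ``Discrete signaling and treating interference as noise for the Gaussian interference channel,'' arXiv:2006.00151.
\bibitem{NM} U. Niesen and M. A. Maddah-Ali, ``Interference alignment: From degrees of freedom to constant-gap capacity approximations,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 8, 2013.
\bibitem{OEN} O. Ordentlich, U. Erez, and B. Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 6, 2014.
\bibitem{EO} R. H. Etkin and E. Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 11, 2009.
\bibitem{SB} D. Stotz and H. B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' arXiv:1506.01866.
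\bibitem{KT} N. H. Katz and T. Tao, ``Bounds on arithmetic projections, and applications to the Kakeya conjecture,'' \emph{Math. Res. Lett.}, vol. 6, 1999.
\bibitem{GR} B. Green and I. Z. Ruzsa, ``On the arithmetic Kakeya conjecture of Katz and Tao,'' \emph{Period. Math. Hungar.}, vol. 78, 2019.
\end{thebibliography}

\end{document}
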